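# Symmetry-protected phases of massive gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the residual reparametrization symmetries that make rotationally invariant massive gravity UV insensitive. This means that the Goldstone sector in flat space is free of ghosts and classical instabilities when all invariant higher-derivative operators are included without fine-tuning. Previously only examples of such symmetries were known. We obtain a necessary and sufficient condition, valid for an arbitrary Lie algebra of residual diffeomorphisms. It implies that a UV insensitive theory with massive tensor modes must be invariant under $x^i\to x^i+\xi^i(t)$ and has exactly one propagating Goldstone mode. In particular, no residual symmetry protects a massive graviton with five polarizations. The classification contains a one-parameter family of symmetries that include neither of the two found by Dubovsky. It also contains theories with massless tensor modes in which all four Goldstone fields propagate in flat space without ghosts.

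## 1 Introduction

A graviton mass breaks diffeomorphism invariance, and the behaviour of the theory at short distances is governed by the four associated Goldstone fields [1]. If one keeps rotations and gives up boosts, the mass term has five parameters [2],

$$
L_m=\frac{M_{Pl}^2}{2}\left(m_0^2h_{00}^2+2m_1^2h_{0i}h_{0i}-m_2^2h_{ij}h_{ij}+m_3^2h_{ii}h_{jj}-2m_4^2h_{00}h_{ii}\right). \tag{1}
$$

Here $m_2$ is the mass of the tensor modes. Dubovsky [3] showed that generic masses lead to a ghost or a rapid instability, and he found the relations between masses that remove these problems. Higher-derivative operators usually bring the problems back, unless part of the diffeomorphism group is unbroken. He identified two protecting symmetries, both smaller than that of the ghost condensate [4]:

$$
x^i\to x^i+\xi^i(t), \tag{2}
$$

$$
x^i\to x^i+\xi^i(\mathbf x). \tag{3}
$$

He left open whether other subgroups can play the same role.

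Since then, the symmetry (2) has been combined with a scaling symmetry [5] and with time reparametrizations [6]. Nonlinear theories with five polarizations have been constructed by tuning the potential [7, 8], but no symmetry enforcing the tuning has been found. Further symmetries have been tabulated at the leading derivative order [9] and related to aether theories [10, 11]. These works study particular symmetries or particular potentials. To our knowledge, no necessary condition for UV insensitivity has been established.

In this paper we solve the classification problem. We assume invariance under translations, rotations and spatial reflections, and we require each operator in the derivative expansion to be invariant under the residual symmetry. Let $\mathfrak h$ be the Lie algebra of this symmetry. We write $\mathbf x=(x,y,z)$ and $D=x^i\partial_i$.

**Main result.** *Suppose that $\mathfrak h$ allows a non-zero mass term. The theory is UV insensitive if and only if one of the following holds.*

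**I.** *$\mathfrak h$ contains all shifts (2) and satisfies three conditions:*

* *(a) if $t\partial_t+\kappa z\partial_z\in\mathfrak h$ for a constant $\kappa$, then $f(t)\partial_t+\kappa\dot f(t)\,z\partial_z\in\mathfrak h$ for all $f$;*
* *(b) if $z\partial_z\in\mathfrak h$, then $tD\in\mathfrak h$;*
* *(c) if $tz\partial_z\in\mathfrak h$, then $f(t)z\partial_z\in\mathfrak h$ for all $f$.*

**II.** *$\mathfrak h$ consists of all fields $\mathrm{const}\cdot\partial_t+\xi^i(\mathbf x)\partial_i$.*

**III.** *$\mathfrak h$ consists of all fields $f(t)\partial_t+\xi^i(\mathbf x)\partial_i$.*

**IV.** *For a fixed real $\gamma$, $\mathfrak h$ consists of all fields*

$$
\left(f(\mathbf x)+\gamma\,t\,\partial_j\xi^j\right)\partial_t+\xi^i(\mathbf x)\partial_i . \tag{4}
$$

The two theories of Ref. [3] are the smallest member of class I and class II. The leading-order invariant of class III appears in Ref. [9], and (4) with $\gamma=0$ is the symmetry of the fixed aether of Ref. [10]. We have not met the algebras (4) with $\gamma\neq0$ in this context.

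In section 2 we describe the residual symmetries and sort them by their linear part. In section 3 we define UV insensitivity precisely and develop tools that work to all orders in derivatives. These make it unnecessary to list the infinitely many possible algebras. Section 4 contains the proof of the main result. We discuss mixing with gravity in section 5 and the scope of the result in section 6.

## 2 Residual symmetries in the Stückelberg language

We consider the action

$$
S=S_{EH}+\Lambda^4\int d^4x\sqrt{-g}\,\sum_{n=0}^{N}\Lambda^{-n}F_n ,\qquad \Lambda\sim\sqrt{mM_{Pl}}, \tag{5}
$$

where the $F_n$ are scalars built from the metric and four Goldstone fields $\phi^\mu$. In the unitary gauge $\phi^\mu=x^\mu$, the operator $F_n$ is smooth in $g_{\mu\nu}$ near $\eta_{\mu\nu}=\mathrm{diag}(1,-1,-1,-1)$. It is polynomial in derivatives of the metric, with $n$ derivatives in each term.

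We assume that $g=\eta$, $\phi^\mu=x^\mu$ is a solution, so terms linear in the perturbations are total derivatives. The quadratic part of $\sqrt{-g}F_0$ is the mass term (1). From now on we set $\Lambda=1$ and absorb $M_{Pl}^2$ into the $m_i^2$.

A vector field $\xi$ is a residual symmetry if every $F_n$ is invariant under $\delta\phi^\mu=\xi^\mu(\phi)$. In the unitary gauge, terms in the variation of $F_n$ with $j$ derivatives of $\xi$ carry $n+1-j$ derivatives of the metric. They therefore vanish separately for each $j$. Together with translation invariance, this shows that imposing $\xi$ is equivalent to imposing all homogeneous terms of its Taylor series at all points.

We may thus take

$$
\mathfrak h=\mathfrak h_0\oplus\mathfrak h_1\oplus\mathfrak h_2\oplus\dots,\qquad \mathfrak h_n\subset V_n ,
$$

where $V_n$ is the space of homogeneous polynomial vector fields of degree $n$. The arbitrary functions in the main result can be read as arbitrary polynomials. The algebra $\mathfrak h$ is invariant under $O(3)$ and closed under differentiation. In particular, the Jacobian of any $\xi\in\mathfrak h$ at any point belongs to $\mathfrak h_1$.

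We will use one standard fact about $sl(d)$, with $d=3,4$. Vector fields of a given degree $n\ge1$ in $d$ dimensions split into two inequivalent irreducible representations: the divergence-free fields and the multiples of the dilatation field. Thus, under $sl(3)$, the field $z^n\partial_y$ generates all divergence-free spatial fields of degree $n$, and $z^n\partial_z$ generates all spatial fields of that degree.

Under $O(3)$, the space $V_1=gl(4)$ splits into rotations, five shears, the scalings $t\partial_t$ and $D$, the Galilean boosts $t\partial_i$, and the Carrollian boosts $x^i\partial_t$. The action has no tadpole, so the mass matrix must annihilate $\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$ for every $\xi\in\mathfrak h_1$. Consequently:

* shears enforce $m_2^2=0$;
* $t\partial_t$ enforces $m_0^2=m_4^2=0$;
* $z\partial_z$ enforces $m_2^2=m_3^2=m_4^2=0$;
* a boost $c_1t\partial_i+c_2x^i\partial_t$ enforces $m_1^2=0$, unless it is a Lorentz boost, $c_1=c_2$.

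There are five possibilities for the boosts in $\mathfrak h_1$.

1. *No boosts.* Then $\xi^0=\xi^0(t)$ and $\xi^i=\xi^i(\mathbf x)$ for all $\xi\in\mathfrak h$.
2. *Galilean boosts only.* Then $\xi^0=\xi^0(t)$.
3. *Carrollian boosts only.* Then $\xi^i=\xi^i(\mathbf x)$.
4. *A single triplet with $c_1c_2\ne0$.* Shears are absent, since a commutator with a shear would give the second triplet. For $c_1=c_2$, the algebra $\mathfrak h_1$ is $so(1,3)$, possibly with the overall dilatation added. Hence $\mathfrak h$ lies in the conformal algebra.
5. *Both triplets.* They generate $sl(4)$, and a non-zero mass requires $\mathfrak h_1=sl(4)$. If $\mathfrak h_2=0$, then $\mathfrak h$ is the special affine algebra. Otherwise irreducibility and $[z^2\partial_x,x^n\partial_y]\ne0$ show, by induction on the degree, that $\mathfrak h$ consists of all divergence-free fields in four dimensions.

## 3 Quadratic Goldstone action to all orders in derivatives

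### 3.1 Stability and UV insensitivity

As in Ref. [3], we decouple gravity and set $g=\eta$, $\phi^\mu=x^\mu+\pi^\mu$. For $\pi^\mu\propto e^{i(pz-\omega t)}$ the quadratic action is given by a Hermitian kernel $G(\omega,p)$. The operator $F_n$ contributes a homogeneous polynomial of degree $n+2$.

The kernel splits into a function $G_V$ for each transverse component and a $2\times2$ matrix $G_S$ for $(\pi^0,\pi^z)$. By reality and reflection symmetry, $G_V$, $G_{00}$, $G_{zz}$ and $\det G_S$ are even in both $\omega$ and $p$, while $G_{0z}$ is odd in $p$. Rotations give $G_{zz}(\omega,0)=G_V(\omega,0)$. The mass term contributes

$$
G_V=m_1^2\omega^2-m_2^2p^2,\qquad
G_S=\begin{pmatrix}2m_0^2\omega^2+m_1^2p^2&(m_1^2-2m_4^2)\,\omega p\\ (m_1^2-2m_4^2)\,\omega p&m_1^2\omega^2+2(m_3^2-m_2^2)p^2\end{pmatrix}. \tag{6}
$$

A *mode* is a frequency $\omega\ne0$ at which the rank of $G$ falls below its generic value, at real $p\neq0$. Exact factors of $\omega^2$ or $p^2$ thus describe non-propagating fields, as in Ref. [3].

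We call an action *stable* if there is an $\epsilon>0$ with the following properties for $0<|p|<\epsilon$. All modes with $|\omega|<\epsilon$ are real. At each positive one, $\partial_\omega G$ is positive definite on the null space of $G$, with pure gauge directions removed. The last requirement is the absence of ghosts.

At fixed $N$, the quadratic actions allowed by $\mathfrak h$ form a finite-dimensional vector space. The theory is *UV insensitive* if, for all large $N$, this space contains a non-empty open set of stable actions. So inequalities between couplings are permitted, but the only equalities are those implied by the symmetry. We call a property *generic* if it holds outside a proper algebraic subset. To exclude an algebra, it suffices to show that the generic action is unstable for large $N$.

Two operations preserve stability. One is a linear change of variables that is invertible for $\omega,p\neq0$. The other is integrating out a variable whose diagonal entry is non-zero at $\omega=p=0$. In the scalar sector we denote the resulting one-field kernel by $\Pi(\omega,p)$. It is analytic near the origin and even in both arguments.

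### 3.2 Operators allowed and forbidden by the symmetry

To exclude a symmetry one must show that a dangerous operator exists at the full nonlinear level. The following statement provides such operators. Put $\mathfrak h_1'=\mathfrak h_1+so(1,3)$ and $\mathfrak h'_n=\mathfrak h_n$ for $n\ge2$.

**(A)** *Suppose that $\mathfrak h$ contains no Lorentz boosts. For every $O(3)$-invariant quadratic form $q$ on $V_n/\mathfrak h_n'$ there is an allowed operator $F_{2n-2}$ whose quadratic Goldstone Lagrangian is $q$, evaluated on the degree $n$ Taylor term of $\pi$.*

The proof uses the cross-section method for differential invariants [12]. In the unitary gauge, let $J$ be the space of Taylor polynomials of the metric at the origin, up to degree $n-1$. The algebra $\mathfrak h_+=\mathfrak h_1\oplus\dots\oplus\mathfrak h_n$ acts on $J$; higher degrees act trivially and are dropped. The stabilizer of $\eta$ is $so(3)$. The tangent space $E$ to the orbit of $\eta$ consists of the tensors $\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$ with $\xi\in\mathfrak h_+$.

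Choose graded, $O(3)$-invariant complements $\mathfrak s$ to $so(3)$ in $\mathfrak h_+$, and $\Sigma$ to $E$ in $J$. By the inverse function theorem, every element of $J$ near $\eta$ is uniquely of the form $e^Y(\eta+\sigma)$, with small $Y\in\mathfrak s$ and $\sigma\in\Sigma$. The map $\pi\mapsto\partial_\mu\pi_\nu+\partial_\nu\pi_\mu$ embeds $V_n/\mathfrak h'_n$ in the top degree part of $J/E\simeq\Sigma$. Extend $q$ to an invariant form on that part, and set $F=q(\sigma)$.

A transformation close to the identity changes $Y$ and at most rotates $\sigma$, so $F$ is invariant under $\mathfrak h_+$. The construction commutes with rescalings of the coordinates. Hence $F$ is homogeneous of order $2n-2$ in derivatives and, being smooth, is polynomial in them.

Now evaluate $F$ on the Taylor polynomial of the metric at each point. Any $\xi\in\mathfrak h$ is the sum of a translation and an element vanishing at that point, so $F$ is a scalar under all of $\mathfrak h$. It starts at second order in $h_{\mu\nu}$, so it has no tadpole and has the stated quadratic part. This proves (A).

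A positive definite $q$ gives an allowed kernel $Q_n\geq0$ with

$$
Q_n(\omega,p)\,\varepsilon=0\quad\Longleftrightarrow\quad (pz-\omega t)^n\,\varepsilon^\mu\partial_\mu\in\mathfrak h_n'\otimes\mathbb C. \tag{7}
$$

If the $Q_n$ have no common null vector at some point of the axis $p=0$, then a finite sum of them is non-degenerate there. The generic determinant then does not vanish identically on that axis. The same applies to the axis $\omega=0$.

Two more operators are allowed whenever $\xi^0=\xi^0(t)$ throughout $\mathfrak h$. They are $K^2$ and $a^2$, the squares of the mean curvature of the surfaces $\phi^0=\mathrm{const}$ and of the acceleration of their normals. They contribute only to $G_{00}$, giving multiples of $p^4$ and $\omega^2p^2$ respectively.

In the opposite direction, the part of $\delta_\xi S=0$ linear in the fields says that $\pi=\xi$ solves the linearized equations. Summing the exponential series gives:

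**(B)** *If $(pz-\omega t)^n\varepsilon^\mu\partial_\mu\in\mathfrak h\otimes\mathbb C$ for all $n$, then $G(\omega,p)\varepsilon=0$ for every allowed action.*

### 3.3 Ghosts and classical instabilities

Let $G$ be an $r\times r$ Hermitian kernel, analytic near the origin, whose determinant is even in $\omega$ and $p$. Suppose that $\det G(\omega,0)$ has a zero of finite order $2\nu$ at $\omega=0$. At small $p$ the determinant then has $2\nu$ small roots.

**(C)** *Let $\det G(0,p)\not\equiv0$. If $\nu>r$, the kernel is unstable. If $\nu=r$, it is stable if and only if $G(\omega,0)>0$ and $G(0,p)<0$ at small non-zero real arguments.*

To see this, follow the number of negative eigenvalues of $G$ as $\omega$ grows from zero past all the small roots. In a stable theory there are $\nu$ positive roots, counted with multiplicity, and each lowers this number by one. Hence $\nu\le r$, and equality requires $G$ to pass from negative definite to positive definite.

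Conversely, suppose that $\nu=r$ and the number drops by $r$. The drop at each root is at most the dimension of the null space, which is at most the multiplicity of the root. The multiplicities of the positive roots add up to at most $r$. All these inequalities are therefore saturated. So all small roots are real, and $\partial_\omega G$ is positive on the null space at each positive root.

We will mostly use (C) for a single field with $\Pi(0,p)\not\equiv0$. Such a field is stable if $\Pi(\omega,0)=\alpha\omega^2+\dots$ with $\alpha>0$, and $\Pi(0,p)<0$. It is unstable if $\Pi(\omega,0)$ is non-zero and of order $\omega^4$ or higher.

**(D)** *If $\det G$ contains a term of total degree less than $2\nu$, the kernel is unstable.*

This is a familiar property of hyperbolic polynomials [13]. The sum of the squares of the small roots is analytic and even in $p$, and it vanishes at $p=0$. If the roots are real, each of them is therefore $O(p)$. The Weierstrass preparation theorem then shows that $\det G$ vanishes to order $2\nu$ at the origin.

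## 4 UV insensitivity and unbroken gauge symmetries

### 4.1 Phase $m_1^2\neq0$

Here $\mathfrak h$ either has no boosts, or contains the Lorentz algebra and lies in the conformal algebra. In the first case $Q_1$ gives $m_1^2\ne0$. In the second case the operator

$$
F_0=\frac{\mathrm{Tr}\,C^2}{(\mathrm{Tr}\,C)^2}-\frac14,\qquad C^\mu{}_\nu=g^{\mu\rho}\eta_{\rho\nu},
$$

is allowed. It gives $(m_0^2,m_1^2,m_2^2,m_3^2)\propto(3,-4,-4,-1)$. So $m_0^2$, $m_1^2$ and $m_2^2-m_3^2$ are generically non-zero in this case.

Suppose first that $\mathfrak h$ does not contain all the fields (3). Then generically $\det G_S(0,p)\not\equiv0$. In the Lorentz-invariant case this follows from (6). Without boosts, a common null vector of the $Q_n$ at $\omega=0$ would give $z^n(\varepsilon^0\partial_t+\varepsilon^z\partial_z)\in\mathfrak h\otimes\mathbb C$ for all $n\geq2$. Since $\xi^0$ depends only on time, $\varepsilon^0=0$, and the fields $z^n\partial_z$ generate all of (3).

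If some $f(t)\partial_t$ is missing from $\mathfrak h$, then generically $G_{00}(\omega,0)\not\equiv0$ as well. The determinant $\det G_S(\omega,0)=G_{00}G_{zz}$ has $\nu\ge2$. By (C), stability requires both $G_{zz}(\omega,0)>0$ and $G_{00}(0,p)<0$. According to (6), the first means $m_1^2>0$ and the second means $m_1^2<0$. This extends the leading-order no-go result of Ref. [3] to all orders; see Ref. [14] for related sign arguments.

If all $f(t)\partial_t$ belong to $\mathfrak h$, then $m_0^2=m_4^2=0$. By (B), the kernel is polynomial in the variables $(p\pi^0,\pi^z)$, and its first diagonal entry equals $m_1^2$ at the origin. In its determinant at $p=0$ the terms of order $\omega^2$ cancel. This determinant is generically non-zero, because $a^2$ changes it by a multiple of $\omega^2G_{zz}$. Again $\nu\ge2$, and (C) requires the first diagonal entry to take both signs near the origin. This is impossible.

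It remains to consider algebras that contain all of (3). Such an algebra is the direct sum of (3) and an algebra of fields $f(t)\partial_t$, and $m_2^2=m_3^2=m_4^2=0$. By (B), $G_V=\omega^2(m_1^2+\dots)$, so there are no vector modes. The scalar kernel is polynomial in the variables $(\pi^0,\dot\pi^z)$. Integrating out $\dot\pi^z$ cancels the term $m_1^2p^2$ and leaves

$$
\Pi=G_{00}(\omega,0)+p^2\left(\alpha\omega^2-\beta p^2+\dots\right).
$$

The coefficients $\alpha$ and $\beta$ can be chosen freely with the help of $a^2$ and $K^2$. There are three possibilities.

* If $t\partial_t\notin\mathfrak h$, we have class II. It is stable for $m_0^2>0$ and $\beta>0$. (The no-ghost condition holds in this form for either sign of $m_1^2$. For $m_1^2<0$ it differs from the one stated in Ref. [3].)
* If $\mathfrak h$ contains $t\partial_t$ but not all $f(t)\partial_t$, then $G_{00}(\omega,0)$ is $O(\omega^4)$ and generically non-zero. The theory is unstable.
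* If $\mathfrak h$ contains all $f(t)\partial_t$, we have class III. Then $G_{00}(\omega,0)=0$, and the theory is stable for $\alpha,\beta>0$.

### 4.2 Phase $m_1^2=0$ without time-dependent shifts

In all remaining cases $\mathfrak h$ enforces $m_1^2=0$. Assume in this subsection that it does not contain all the shifts (2).

The special affine algebra allows the square of the unitary gauge Christoffel symbols, which gives $G_V\propto(\omega^2-p^2)^2$. The generic vector kernel then has $\nu=2$ and $G_V(0,p)\not\equiv0$, so it is unstable.

For the other algebras (A) applies. Some $t^n\partial_y$ with $n\ge2$ is missing from $\mathfrak h$, so $G_V(\omega,0)$ is generically non-zero, while it is always $O(\omega^4)$. By (C), UV insensitivity requires $G_V(0,p)\equiv0$ for all allowed actions. Equation (7) then gives

$$
z^n\partial_y\in\mathfrak h\quad\text{for all }n .
$$

In particular $\mathfrak h$ contains the shears, which excludes case 4 of section 2. Galilean boosts are excluded too, since repeated commutators of $z^n\partial_y$ with $t\partial_z$ give $t^n\partial_y$. So the boosts are Carrollian.

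The commutator $[z^n\partial_y,y\partial_t]=z^n\partial_t$ shows that $\mathfrak h$ contains all $f(\mathbf x)\partial_t$, together with all divergence-free $\xi^i(\mathbf x)\partial_i$. A non-zero mass forbids $t\partial_t$ and $z\partial_z$ from both being in $\mathfrak h$.

Suppose that $t\partial_t\in\mathfrak h$. Then $Q_1$ contributes only to $G_{zz}$, giving a non-zero multiple of $p^2$.

* If all $f(t)\partial_t$ are in $\mathfrak h$, commutators give all $f(t,\mathbf x)\partial_t$, and $\pi^0$ drops out. The remaining kernel $G_{zz}$ is generically unstable by (C).
* Otherwise, let $2k$ be the generic order of $G_{00}(\omega,0)$. Then $\det G_S(\omega,0)$ has order at least $2k+4$. Adding $Q_1$ changes $\det G_S$ by a multiple of $p^2G_{00}$, so the generic determinant contains the term $\omega^{2k}p^2$. The theory is unstable by (D).

Now suppose that $t\partial_t\notin\mathfrak h$, so that generically $m_0^2\ne0$. By (B), the kernel is polynomial in the variables $(\dot\pi^0,\pi^z)$, where $\dot\pi^0=-i\omega\pi^0$. Integrating out $\dot\pi^0$ gives $\Pi(\omega,0)=G_V(\omega,0)$. By (C), we need $\Pi(0,p)\equiv0$. So the $Q_n$, written in these variables, must have a common null vector at $\omega=0$.

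Expand (7) in $\omega$, drop $z^n\partial_t\in\mathfrak h$, and put $s=ip\pi^z$. The condition becomes

$$
s\,z^n\partial_z+n\,\dot\pi^0\,tz^{n-1}\partial_t\in\mathfrak h\otimes\mathbb C\quad\text{for all }n\ge1 .
$$

The case $n=1$ shows that $s\ne0$ and that $\gamma=\dot\pi^0/s$ is real. Acting with $sl(3)$ we obtain all the fields (4). Any element of $\mathfrak h$ differs from one of these by a field $f(t,\mathbf x)\partial_t$, and $\dot f\ne0$ would put $t\partial_t$ in $\mathfrak h_1$. Thus $\mathfrak h$ is of class IV.

Let us check that class IV is UV insensitive. Let $u^\mu$ be the unit vector along the lines $\phi^i=\mathrm{const}$, and define

$$
b=\sqrt{\det\left(-g^{\mu\nu}\partial_\mu\phi^i\partial_\nu\phi^j\right)},\qquad \chi=\ln\left(u^\mu\partial_\mu\phi^0\right)-\gamma\ln b .
$$

Both $u^\mu$ and $\chi$ are invariant under (4). The relations $u\cdot\partial\phi^i=0$ and $u\cdot\partial\phi^0=e^\chi b^\gamma$ determine all derivatives of $\phi^\mu$ at a point from $g$, $u$, $\chi$, their derivatives, and the purely spatial derivatives of $\phi^\mu$. The symmetry shifts these spatial derivatives arbitrarily. Hence $F_n$ depends on $\phi^\mu$ only through $u$ and $\chi$.

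For $n\ge1$, terms linear in $u^i$ and $\chi$ are total derivatives. So the kernel is polynomial in the variables

$$
u^i=-\dot\pi^i,\qquad\chi=\dot\pi^0-\gamma\,\partial_i\pi^i .
$$

The mass term is proportional to $(h_{00}+\gamma h_{ii})^2$, that is, to $\chi^2$, and $\chi$ can be integrated out. The remaining kernels are $\alpha\omega^2-\beta_Vp^2+\dots$ and $\alpha\omega^2-\beta_Sp^2+\dots$. The squares of the acceleration, vorticity and expansion of $u^\mu$ allow one to make $\alpha$, $\beta_V$ and $\beta_S$ positive. These inequalities define an open set of stable actions.

### 4.3 Phase $m_1^2=0$ with time-dependent shifts

Let $\mathfrak h$ contain all of (2). If it consists of all divergence-free fields in four dimensions, (B) shows that the action depends only on $\partial_\mu\pi^\mu$. The kernel for this variable is non-zero at the origin, so there are no modes. This algebra satisfies (a)–(c), with $\kappa=-1$.

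Otherwise the boosts are Galilean, and $K^2$ and $a^2$ are allowed. By (B), the kernel is polynomial in the variables $\pi^0$, $s=\partial_z\pi^z$ and $\partial_z\pi^y$. We denote it by $\tilde G$. All its entries are even in $p$. The operator $F_n$ contributes terms of degree $n+2$, $n+1$ and $n$ to $\tilde G_{00}$, $\tilde G_{0s}$ and $\tilde G_{ss}$ respectively. From (6),

$$
\tilde G_{00}(0,p)=O(p^4),\qquad \tilde G_{0s}(0,p)=O(p^2). \tag{8}
$$

Expanding (7) in $p$ and dropping $t^n\partial_z$, we find that $Q_n$ annihilates $(\pi^0,s)$ at $p=0$ exactly when

$$
\dot\pi^0\,t^n\partial_t+n\,s\,t^{n-1}z\partial_z\in\mathfrak h\otimes\mathbb C . \tag{9}
$$

We also need an analogue of (B) in these variables. Invariance under (2) means that $F_n$ depends only on $\partial_\mu\phi^0$, on the matrix $\psi^i{}_j=\partial\phi^i/\partial x^j$ taken at fixed $\phi^0$, and on their derivatives. For $n\ge1$, terms linear in these quantities are total derivatives. The contribution of $F_n$ to $\tilde G(\omega,0)$ is therefore obtained from the second variation of $\int dt\,F_n$ on the configurations

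$$
\phi^0=t+\pi^0(t),\qquad\phi^i=\psi^i{}_j(t)\,x^j. \tag{10}
$$

Elements of $\mathfrak h$ of the form $f(t)\partial_t+A^i{}_j(t)x^j\partial_i$ preserve this family, so they are null vectors of the second variation. The same holds for the mass term, by section 2. This gives:

**(E)** *If $f(t)\partial_t+w(t)z\partial_z\in\mathfrak h$, then $(\pi^0,s)=(f,w)$ is annihilated by $\tilde G_S(i\partial_t,0)$. If $w(t)z\partial_y\in\mathfrak h$, then $w$ is annihilated by $\tilde G_V(i\partial_t,0)$.*

**Vector sector.** This sector can always be made stable. Without shears, $m_2^2$ is a free parameter and $\tilde G_V=-m_2^2+\dots$ has no modes.

Suppose that the shears are present but $tz\partial_y\notin\mathfrak h$. Then $z^2\partial_y\notin\mathfrak h$, because $[t\partial_z,z^2\partial_y]=2tz\partial_y$. These two fields generate representations of $sl(3)$ of dimensions 8 and 15, each of which occurs once in $V_2$. By (A), the squared norms of the two components define allowed operators $O_8$ and $O_{15}$. They contribute positive multiples of $\omega^2$ and $p^2$, respectively, to both $\tilde G_V$ and $\tilde G_{ss}$, and nothing to the other entries. Hence $\tilde G_V=\alpha_V\omega^2-\beta_Vp^2+\dots$, and the combination $O_8-O_{15}$ gives $\alpha_V,\beta_V>0$.

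Finally, if $tz\partial_y\in\mathfrak h$, commutators give all time-dependent shears, and $\tilde G_V(\omega,0)=0$ by (E). If $z^2\partial_y\notin\mathfrak h$, then $\tilde G_V/p^2$ is generically non-zero at the origin, and there are no modes. If $z^2\partial_y\in\mathfrak h$, then all divergence-free $\xi^i(t,\mathbf x)\partial_i$ are in $\mathfrak h$, and the vector sector is pure gauge.

**Scalar sector.** Let $P$ be the intersection of $\mathfrak h_1$ with the span of $t\partial_t$ and $z\partial_z$. A non-zero mass requires $\dim P\le1$. The operators $K^2$ and $a^2$ used below do not affect the vector sector.

*Case $P=0$.* Conditions (a)–(c) are empty. Integrating out $s$ and using (8), we obtain

$$
\Pi=2\left(m_0^2-\frac{m_4^4}{m_3^2-m_2^2}\right)\omega^2-\beta p^4+\dots \tag{11}
$$

The first coefficient is positive for $Q_1$. In the absence of shears it is also positive if the traceless part of $h_{ij}$ is given a large mass $m_2^2>0$. The operator $K^2$ makes $\beta$ positive. The theory is UV insensitive, by the mechanism found in Ref. [3].

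*Case $P=\langle t\partial_t+\kappa z\partial_z\rangle$.* Only (a) is relevant. The mass term is proportional to $|s-\kappa\dot\pi^0|^2$. We can still integrate out $s$, but the $\omega^2$ term in (11) vanishes.

If (a) fails, (9) shows that $\Pi(\omega,0)$ is generically non-zero, and the theory is unstable by (C). If (a) holds, (E) gives $\Pi(\omega,0)=0$, so

$$
\Pi=p^2(\alpha\omega^2-\beta p^2+\dots).
$$

The operators $a^2$ and $K^2$ make $\alpha$ and $\beta$ positive, and the theory is UV insensitive.

*Case $P=\langle z\partial_z\rangle$.* Only (b) and (c) are relevant. Now $\mathfrak h_1\supset gl(3)$, the component $\xi^0$ is constant for all $\xi\in\mathfrak h$, and the only mass is $m_0^2$. The entries $\tilde G_{0s}$ and $\tilde G_{ss}$ have no terms of degree below two, so $\det\tilde G_S(\omega,0)=O(\omega^4)$.

Suppose that (b) fails. Then every $\xi\in\mathfrak h$ has constant divergence. Otherwise differentiation, followed if necessary by a commutator with $t\partial_i$, would give an element of $\mathfrak h_2$ with divergence $t$. Its average over rotations would be $tD/3$. Hence the operator

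$$
F_1=g^{\mu\nu}\partial_\mu\phi^0\,\partial_\nu\ln Z,\qquad Z=\det(\partial_\mu\phi^\nu)/\sqrt{-g}, \tag{12}
$$

is allowed. It contributes a multiple of $\omega^2-p^2$ to $\tilde G_{0s}$. By (8), the generic $\det\tilde G_S(0,p)$ is then negative, of order $p^4$. Also $tz\partial_z\notin\mathfrak h$, since its rotational average is $tD/3$. So $\det\tilde G_S(\omega,0)$ is generically non-zero by (9). We have $\nu\ge2$ and an indefinite matrix $\tilde G_S(0,p)$, and the theory is unstable by (C).

Suppose from now on that (b) holds. Then $F_1$ depends on $\phi^0$ and the metric only. Indeed, $\mathfrak h_1$ brings the unitary gauge metric at a point to the form $\mathrm{diag}(g_{00},-1,-1,-1)$. There $F_1$ is a linear combination of $\partial_tg_{00}$, $\partial_tg_{ii}$ and $\partial_ig_{0i}$. Invariance under $tD$ leaves two combinations, which are $K$ and the normal derivative of $(\partial\phi^0)^2$. It follows that

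$$
\tilde G_{0s}(\omega,0)=O(\omega^3),\qquad\tilde G_{0s}(0,p)=O(p^4). \tag{13}
$$

Three possibilities remain.

* **$tz\partial_z\notin\mathfrak h$.** Since $tD\in\mathfrak h$, there are no time-dependent shears, so $O_8$ and $O_{15}$ are allowed. The diagonal entries are
$$
\tilde G_{00}=2m_0^2\omega^2-\beta_0p^4+\dots,\qquad\tilde G_{ss}=\alpha\omega^2-\beta p^2+\dots \tag{14}
$$
Using $Q_1$, $K^2$ and $O_8-O_{15}$, we make $m_0^2$, $\beta_0$, $\alpha$ and $\beta$ positive, along with $\alpha_V$ and $\beta_V$. By (13), $\tilde G_S(\omega,0)>0$, $\tilde G_S(0,p)<0$ and $\nu=2$. The theory is stable by (C).

* **$tz\partial_z\in\mathfrak h$ and (c) fails.** Take $\pi^0=0$ and $\psi=\mathrm{diag}(1,1,e^{s})$ in (10). The symmetry shifts $s$ by any linear function of time, so $F_n$ depends only on $\ddot s$ and its derivatives. Hence $\tilde G_{ss}(\omega,0)=O(\omega^4)$, and by (13) $\det\tilde G_S(\omega,0)=O(\omega^6)$. This determinant is generically non-zero by (9). Moreover $z^2\partial_z\notin\mathfrak h$, since its commutators with (2) would give all $f(t)z\partial_z$. So $Q_2$ is non-degenerate at $\omega=0$. We have $\nu\ge3$, and the theory is unstable by (C).

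* **All $f(t)z\partial_z$ are in $\mathfrak h$.** By (E), $\tilde G_{0s}$ and $\tilde G_{ss}$ are divisible by $p^2$. If $z^2\partial_z\notin\mathfrak h$, then $Q_2$ makes $\tilde G_{ss}/p^2$ non-zero at the origin, and we integrate out $ps$. If $z^2\partial_z\in\mathfrak h$, commutators generate all $\xi^i(t,\mathbf x)\partial_i$, and $s$ drops out; this is the ghost condensate. In both cases $\Pi=2m_0^2\omega^2-\beta_0p^4+\dots$, which is stable for $m_0^2,\beta_0>0$.

Every stable region found above is defined by strict inequalities on the coefficients of $F_0$, $F_1$ and $F_2$. It is therefore open for all $N\ge2$. This completes the proof of the main result.

To summarize the consequences, consider first theories with massive tensor modes. Classes II–IV contain the shears, so such a theory belongs to class I and has no shears. It has $m_1^2=0$, no vector modes and exactly one scalar mode. Thus no residual symmetry protects the five-polarization theories of Refs. [2, 7, 8], or the phase $m_2^2=m_3^2>0$, $m_1^2>0$ of Ref. [3].

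With massless tensor modes more Goldstone fields can propagate. For example, the symmetry

$$
x^i\to\lambda(t)\,A^i{}_j\,x^j+\xi^i(t),\qquad A\in SL(3)\ \text{constant}, \tag{15}
$$

leads to (14). It has three Goldstone modes with $\omega^2\propto p^2$ and one with $\omega^2\propto p^4$, none of them a ghost. Together with the tensor modes this makes six. At the leading derivative order, six healthy modes require a background with non-zero energy-momentum [3, 15]. The symmetry (15) avoids this restriction because the kinetic terms of the $\pi^i$ arise at higher order.

## 5 Mixing with gravity

At fixed $\omega$ and $p$ away from the light cone, integrating out the metric changes the Goldstone kernel by terms of order $\Lambda^2/M_{Pl}^2$ (see section 5 of Ref. [3]). A non-real root of the determinant survives such a perturbation by Hurwitz's theorem. So does a simple ghost pole away from the light cone. Their frequencies are set by $\Lambda$ and remain finite as $m/\Lambda\to0$. Mixing with gravity therefore does not cure these instabilities.

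In the stable theories, mixing may produce slow instabilities at long wavelengths, such as the Jeans instability of the ghost condensate [4]. This does not happen in classes III and IV.

In class IV the action depends on $\phi^\mu$ only through $u^\mu$ and $\chi$, for an arbitrary metric. At $\omega\ne0$ their perturbations can be used as independent variables. After the heavy field $\chi$ is integrated out, the two-derivative action is that of Einstein-aether theory with couplings $c_i\sim\Lambda^2/M_{Pl}^2$. This is the same reduction as in Refs. [10, 11]. The squared velocities of the tensor, vector and scalar modes of that theory are independent of momentum [16]. Up to relative corrections of order $c_i$, they equal

$$
1,\qquad \frac{c_1}{c_1+c_4},\qquad\frac{c_1+c_2+c_3}{c_1+c_4}.
$$

The last two are the positive ratios $\beta_V/\alpha$ and $\beta_S/\alpha$ of subsection 4.2.

In class III the action depends on $\phi^i$ only through $u^\mu$. The mass $m_1^2$ makes the velocity of $u^\mu$ relative to the surfaces $\phi^0=\mathrm{const}$ heavy. Integrating it out at $\omega\neq0$ leaves khronometric gravity with small couplings. Its tensor and scalar velocities are also independent of momentum and approach their values in the decoupling limit [17].

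## 6 Discussion

The classification concerns the quadratic action in flat space. For the theories whose kinetic terms come from higher-derivative operators, including (15), we have not determined the strong coupling scale. We have also not studied curved backgrounds. Our result on five polarizations concerns residual diffeomorphisms. It does not exclude a tuning that is preserved for another reason, such as a non-renormalization theorem or a special UV completion.

We required each operator to be invariant, and did not include terms that change by a total derivative. The exclusion arguments of subsections 4.1 and 4.2 remain valid if parity-even terms of this kind are added. They use only the existence of certain invariant operators, property (B) and the restrictions on the masses. So a protecting symmetry must still contain (2) or be one of II–IV.

Additional terms of this kind can, however, spoil a theory on the list. An example is the parity-odd term

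$$
\int dt\,d^3x\;\epsilon_{ijk}N^i\partial_jN^k ,
$$

where $N^i$ is the shift vector in the unitary gauge. Under (2) its integrand changes by a total derivative. It turns the vector kernel into $-m_2^2p^2\pm c\,\omega^2p$, with a constant $c$, so one helicity is unstable. In a microscopic theory based on (2), this term must be absent, for instance because of reflection symmetry.

We did not impose time reversal. Doing so would forbid the operator (12), which is responsible for condition (b). It would be interesting to extend the classification to other choices of discrete symmetries and to anisotropic mass terms.
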